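# Bisimulation equivalence of fuzzy automata: canonical forms and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćirić, Ignjatović, Damljanović and Bašić characterised uniform bisimulation equivalence of fuzzy automata by a special isomorphism of factor automata. For every continuous t-norm we remove the uniformity hypothesis: two automata are bisimilar exactly when their *cores* are isomorphic. We compute factors and cores in polynomially many steps, given an oracle for mean-payoff games. For the Łukasiewicz and product t-norms, where the known algorithms are exponential, deciding equivalence is polynomial-time equivalent to solving these games. For a suitable left-continuous t-norm it is undecidable.

## 1. Introduction

Let L be a complete residuated lattice with product ⊗ and residuum →. The main example is [0,1] with a left-continuous t-norm.

A *fuzzy automaton* A has a finite state set A, matrices δ_α: A×A→L for the letters α of a finite alphabet, and initial and terminal vectors σ, τ: A→L. We write ∘ for the (∨,⊗) matrix product and φ⁻¹ for the transpose.

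Call φ: A×B→L *stable* if, for all α,

$$\varphi^{-1}\circ\delta^A_\alpha\le\delta^B_\alpha\circ\varphi^{-1},\quad \varphi\circ\delta^B_\alpha\le\delta^A_\alpha\circ\varphi,\quad \varphi^{-1}\circ\tau^A\le\tau^B,\quad \varphi\circ\tau^B\le\tau^A .$$

A stable φ is a *forward bisimulation* if also σ^A ≤ σ^B∘φ⁻¹ and σ^B ≤ σ^A∘φ. (We allow φ=0, which matters only if σ^A=σ^B=0.) It is *uniform* if φ∘φ⁻¹∘φ ≤ φ and every row and column contains a 1. Write A≈B if a forward bisimulation exists, and A∼B if a uniform one exists.

### Previous results

Let E and F be the greatest forward bisimulations on A and on B. The main theorem of [1] (Theorem 7.4 and Corollary 7.5) says that A∼B if and only if there is an isomorphism of factor automata h: A/E→B/F such that

$$E(a,a')=F(b,b')\quad\text{whenever } h(E_a)=F_b,\ h(E_{a'})=F_{b'}. \tag{∗}$$

This does not characterise ≈. It also leaves two obstacles to testing ∼: computing E and F, and finding h, which [1] relates to graph isomorphism. The best subsequent results I know are these.

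- The fixed-point iteration of [2] computes greatest bisimulations over locally finite lattices. In general it need not terminate.
- For the minimum t-norm there is a near-linear algorithm [3].
- For the Łukasiewicz and product t-norms, fuzzy minimax nets [4] give terminating algorithms. These take exponential time, as noted in [5] and again in July 2026 in [6, §5].
- Given the greatest bisimulation, Nguyen [7] constructs state-minimal bisimilar Kripke models over a class of chains that includes these two t-norms.
- Urabe and Hasuo [8] reduce the existence of a simulation between max-plus automata to a mean-payoff game.

### New results

**Theorem A (canonical forms).**

1. Over every L, A∼B if and only if A/E≅B/F. The isomorphism is unique and satisfies (∗) automatically. Given the factors, partition refinement finds it, or shows that there is none, in polynomial time.
2. Over every continuous t-norm, each automaton with σ≠0 has an explicit automaton core(A)≈A of polynomial size such that
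$$A\approx B\iff \operatorname{core}(A)\cong\operatorname{core}(B).$$
The isomorphism is unique.
3. If moreover 0 and 1 are the only idempotents, core(A) simultaneously minimises the numbers of states, nonzero transitions and nonzero initial weights in its ≈-class. Up to isomorphism, it is the only automaton that does so.

Part 1 is a short observation. Parts 2 and 3 need a new construction.

For a continuous t-norm, let c⁻ ≤ c ≤ c⁺ be the idempotents nearest to c. A *step* is a bit operation or one of the following operations on truth values: ⊗, →, comparison, c↦c⁻, c↦c⁺. Access to c⁻ is necessary, since c⁻ is the greatest stable relation between two one-state automata with τ=1 and loops of weights 1 and c.

A *rational ordinal sum* is a finite ordinal sum of affine copies of the Łukasiewicz and product t-norms on intervals with rational endpoints. The minimum, Łukasiewicz and product t-norms are examples.

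Let MPG be the problem of deciding the winner of a mean-payoff game with integer weights written in binary.

**Theorem B (algorithm).** There is a single algorithm with an MPG oracle that, for every continuous t-norm and arbitrary real weights,

- computes the greatest stable relation, the factors and the cores, and
- decides ∼ and ≈.

Its number of steps is polynomial in the numbers of states and letters, independently of the t-norm and the weights. For rational ordinal sums and rational weights its bit complexity is polynomial, even when the t-norm is part of the input.

**Theorem C (sharpness).** Let the weights be rational.

1. For every rational ordinal sum other than the minimum, deciding ∼ and deciding ≈ are polynomial-time Turing equivalent to MPG, already for two letters.
2. There is a left-continuous t-norm, with ⊗ and → computable exactly in polynomial time on the rationals, for which ∼ and ≈ are undecidable. Twelve states per automaton and two letters suffice.

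These theorems are unconditional. Since MPG∈NP∩coNP [9], both equivalence problems lie in NP∩coNP for rational ordinal sums.

Two recent preprints announce a deterministic quasipolynomial algorithm [10] and a strongly polynomial algorithm [11] for mean-payoff games. I rely on their announced results and have not checked the proofs. They are used only in the following immediate consequence of Theorem B.

**Corollary D.** With MPG∈P [11], Theorem B holds without an oracle. In particular, ∼ and ≈ are in P for the Łukasiewicz and product t-norms. With [10] alone, the bounds are quasipolynomial.

## 2. Preliminaries

Stable relations are closed under composition, transposition and joins. Hence the disjoint union A⊔B has a greatest stable relation Z, and Z is reflexive, symmetric and transitive. Stability is a blockwise condition, so the blocks of Z are the greatest stable relations between the corresponding automata. In particular Z_AA=E and Z_BB=F.

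Extend σ^A and σ^B by zero. The initial conditions are monotone in φ, and Z_AB∘Z_BA∘Z_AB ≤ Z_AB. Therefore

$$\begin{aligned}A\approx B&\iff \sigma^A\circ Z=\sigma^B\circ Z,\\ A\sim B&\iff A\approx B\text{ and every row and column of }Z_{AB}\text{ contains a }1.\end{aligned}\tag{1}$$

By residuation, R is stable exactly when R ≤ Φ(R), where

$$\begin{aligned}\Phi(R)(a,b)=(\tau(a)\leftrightarrow\tau(b))&\wedge\bigwedge_{\alpha,q}\Big(\delta_\alpha(a,q)\to\bigvee_{q'}\delta_\alpha(b,q')\otimes R(q,q')\Big)\\&\wedge\bigwedge_{\alpha,q'}\Big(\delta_\alpha(b,q')\to\bigvee_{q}\delta_\alpha(a,q)\otimes R(q,q')\Big).\end{aligned}\tag{2}$$

So Z is the greatest fixed point of Φ, as in [2].

We use the structure theorem for continuous t-norms [12]. The idempotents form a closed set. For an idempotent e we have e⊗y=e∧y, and c⊗y=c whenever c≤e≤y. The closures [l,r] of the complementary open intervals are the *summands*. Each has a decreasing bijection t: [l,r]→[0,M], with M∈{1,∞}, such that t(c⊗y)=min(M, t(c)+t(y)). Consequently,

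$$c\otimes y=c\iff y\ge c^+, \tag{3}$$

$$c\to y\in[l,r)\quad\text{and}\quad t(c\to y)=t(y)-t(c)\qquad(l\le y<c\le r). \tag{4}$$

## 3. Proof of Theorem A

### Part 1

By [1, Theorem 7.1], π_A(a,E_{a'})=E(a,a') defines a forward bisimulation between A and A/E. Define π_B likewise.

Let ρ be a {0,1}-valued stable relation between the factors. Then π_A∘ρ∘π_B⁻¹ is stable, so

$$\rho(E_a,F_b)=1\ \Longrightarrow\ Z(a,b)=1. \tag{5}$$

By transitivity of Z, the pairs (E_a,F_b) with Z(a,b)=1 form a partial bijection satisfying (∗). By (5), any isomorphism h equals this partial bijection. Moreover π_A∘h∘π_B⁻¹ is a forward bisimulation, so (1) gives A∼B. The converse is in [1].

To find h, regard the factors as ordinary transition systems with edge labels (α, weight) and state colours τ. Compute ordinary bisimilarity ρ between them by partition refinement [13]. This relation is stable, so it is a partial bijection by (5). It contains every isomorphism. It therefore suffices to check whether ρ itself is an isomorphism.

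### Part 2

The construction deletes dominated transitions, as in simulation-based minimisation [14]. It also records the idempotent level up to which each state matters.

**Maximal classes.** Preorder the pairs (c,a), where c>0 and a is a state, by

$$(c,a)\preceq(d,b)\iff c\le d\otimes Z(b,a).$$

By (3), two pairs are equivalent exactly when c=d and Z(a,b)≥c⁺. Write [c,a] for the class of (c,a).

For a vector f, let Max(f) be the set of maximal elements of {[f(a),a] : f(a)>0}. All joins here are finite maxima. So f ≤ f'∘Z holds exactly when every class of f lies below a class of f'. Hence

$$f\circ Z=f'\circ Z\iff \operatorname{Max}(f)=\operatorname{Max}(f'). \tag{6}$$

The map [c,a]↦[c⁺,a] is well defined. It is injective on Max(f), because [c⁺,a]=[d⁺,b] and c≤d imply (c,a)⪯(d,b) by (3). Define

$$f^\flat([c^+,a])=c\quad\text{for }[c,a]\in\operatorname{Max}(f),$$

and let f♭ vanish on all other classes. By (6), f♭ depends only on f∘Z.

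**Definition of the core.** On the classes [e,a] with e>0 idempotent, put

$$\sigma'=\sigma^\flat,\qquad \tau'([e,a])=e\otimes\tau(a),\qquad \delta'_\alpha([e,a],\cdot)=\big(e\otimes\delta_\alpha(a,\cdot)\big)^\flat .$$

Let core(A) be the part reachable from the support of σ' along nonzero transitions.

Stability of Z says

$$Z(a,b)\otimes\tau(b)\le\tau(a),\qquad Z(a,b)\otimes\delta_\alpha(b,\cdot)\le\delta_\alpha(a,\cdot)\circ Z. \tag{7}$$

If Z(a,b)≥e, multiply (7) by e, and do the same with a and b exchanged. With (6), this shows that τ' and δ' do not depend on representatives.

Since (e∧c)⁺=e∧c⁺, every reachable state has the form [c⁺,a] for some weight c of A. So the core has polynomial size.

**The core is equivalent to A.** Here we work within A, so Z=E. Put φ([e,a],b)=e⊗Z(a,b). From c⊗c⁺=c and the transitivity of Z we obtain

$$f^\flat\circ\varphi=f\circ Z,\qquad f^\flat\le f\circ\varphi^{-1},\qquad Z\circ\varphi^{-1}\le\varphi^{-1}.$$

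Taking f=σ gives both initial conditions.

Now let s=[e,a] and f=e⊗δ_α(a,·), so that f♭=δ'_α(s,·). By (7),

$$\varphi(s,b)\otimes\delta_\alpha(b,\cdot)\le f\circ Z=f^\flat\circ\varphi,$$

$$\varphi(s,b)\otimes f^\flat\le\big(Z(a,b)\otimes\delta_\alpha(a,\cdot)\big)\circ\varphi^{-1}\le\delta_\alpha(b,\cdot)\circ Z\circ\varphi^{-1}\le\delta_\alpha(b,\cdot)\circ\varphi^{-1}.$$

These are the two transition conditions. The terminal conditions follow directly from (7). Thus core(A)≈A, and isomorphic cores imply A≈B.

**Canonicity.** Suppose A≈B, and form both cores using the classes of A⊔B. By (1) and (6) their initial vectors coincide. Their reachable parts are therefore identical.

For uniqueness, suppose an isomorphism h sends [e,a] to [e',b]. The state [e,a] has a nonzero initial or incoming weight c, and every such weight satisfies c⁺=e. Hence e=e'. The relation φ_A⁻¹∘h∘φ_B is stable, so Z(a,b)≥e⊗e=e. Thus [e,a]=[e,b], and h is the identity.

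### Part 3

Now the states of core(B) are classes [1,b]. The transitions from [1,b] arise from those of b by merging and deleting, and likewise for initial weights. So none of the three counts is larger for core(B) than for B. If all three are equal, nothing is merged or deleted, and B≅core(B). Finally, core(B)≅core(A) for every B≈A. ∎

## 4. Bisimulations and systems of equations

A *system* x=Ψ(x) has finitely many variables x_v, v∈V. Each has one equation, of one of the forms

$$x_v=c,\quad x_v=x_u\wedge x_{u'},\quad x_v=x_u\vee x_{u'},\quad x_v=c\otimes x_u,\quad x_v=c\to x_u\qquad(c\in L).$$

Its greatest solution g is also the greatest x with x≤Ψ(x). Compound right-hand sides can be expanded using auxiliary variables. Systems are essentially the minimax nets of [4].

By (2), Z is given by a system of polynomial size. We also need the converse.

**Lemma 1.** Over any L, given a system and a variable v₀, one can construct two-letter automata A₀, A₁ of linear size such that A₀∼A₁ ⇔ A₀≈A₁ ⇔ g_{v₀}=1.

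*Proof.* Create states v⁰, v¹ for each variable v, with the transitions below. All terminal weights and all listed transitions have weight 1 unless indicated, and i,j range over {0,1}.

| Right-hand side for v | Construction |
|---|---|
| $c$ | no transitions; $\tau(v^1)=c$ |
| $x_u\wedge x_{u'}$ | $v^i\xrightarrow{\alpha}u^i$, $\ v^i\xrightarrow{\beta}u'^i$ |
| $c\otimes x_u$ | $v^0\xrightarrow{\alpha}u^0$, $\ v^1\xrightarrow{\alpha/c}u^1$ |
| $c\to x_u$ | $v^0\xrightarrow{\alpha/c}u^0$, $\ v^0\xrightarrow{\alpha}u^1$, $\ v^1\xrightarrow{\alpha}u^1$ |
| $x_u\vee x_{u'}$ | new states $v^{ij}$; $\ v^0\xrightarrow{\alpha}v^{00},v^{11}$; $\ v^1\xrightarrow{\alpha}v^{01},v^{10}$; $\ v^{ij}\xrightarrow{\alpha}u^i$; $\ v^{ij}\xrightarrow{\beta}u'^j$ |

The last row adapts the disjunction gadget of [15]. The fourth is a weighted form of defender's forcing [16].

Let R be reflexive and symmetric, and put x_v=R(v⁰,v¹). In the first four rows, (2) gives Φ(R)(v⁰,v¹)=Ψ_v(x). For the third row this uses (c⊗x_u)∧(c→x_u)=c⊗x_u. In the last row,

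$$\Phi(R)(v^{0j},v^{1j})=x_u,\qquad \Phi(R)(v^{i0},v^{i1})=x_{u'}.$$

If R itself has these values on these four pairs, then Φ(R)(v⁰,v¹)=x_u∨x_{u'}.

Let Z be the greatest stable relation on the constructed automaton. Taking R=Z shows that (Z(v⁰,v¹))_v solves the system, so it is at most g.

Conversely, define a symmetric R to be 1 on the diagonal, g_v on (v⁰,v¹), g_u or g_{u'} on the four pairs above, and 0 elsewhere. Then R≤Φ(R). Hence Z(v⁰,v¹)=g_v.

Let A_i have the single initial state v₀^i, with weight 1. The greatest stable relation between A₀ and A₁ is the reflexive relation Z, so (1) finishes the proof. ∎

## 5. Games with real weights and a cap

A *game* is a digraph on a set V of n vertices. Each vertex is marked max or min and has an outgoing edge. Each edge vu has a real weight w_{vu}. For a *cap* K∈(0,∞], let y^K be the least solution in [0,K]^V of

$$y_v=\operatorname*{opt}_{vu}\ \min\big(K,\max(0,\,y_u+w_{vu})\big),$$

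where opt is the mark of v.

Call an edge vu *good* for y if y_v=K or y_u+w_{vu}≤y_v. Call y∈[0,K]^V *feasible* if every edge leaving a max vertex is good, and some edge leaving each min vertex is good. This says that each right-hand side is at most y_v. Hence y^K is the least feasible vector, and the minimum of two feasible vectors is feasible.

For integer weights, y^∞_v is the least initial credit in the corresponding energy game. We use three standard facts [17, 18]:

- its finite values are integers;
- deciding whether y^∞_v<∞ is the problem MPG;
- deciding whether y^∞_v≤s, for an integer s in binary, reduces to MPG in polynomial time.

**Lemma 2.** Let W>0 bound all |w_{vu}|, and let K=(2n+1)W. Then y^∞_v=y^K_v if y^K_v≤nW, and y^∞_v=∞ otherwise.

*Proof.* List 0 and the finite entries of y^∞ in increasing order. If two consecutive numbers differ by more than W, lower all finite entries above that gap by a small ε. Good edges remain good, contradicting minimality. So all finite entries are at most nW.

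The vector min(K,y^∞) is feasible for the cap K, so y^K≤y^∞. This settles the case y^K_v>nW.

One of the n+1 intervals (jW,(j+1)W], n≤j≤2n, contains no entry of y^K. Call it (θ,θ+W]. Obtain z from y^K by replacing all entries above θ by ∞. If vu is good for y^K and y^K_v≤θ<K, then y^K_u≤θ+W, and so y^K_u≤θ. Thus z is feasible for the cap ∞. Now y^K≤y^∞≤z settles the other case. ∎

For rational data, an MPG oracle computes y^∞ in polynomial time by scaling and binary search. It also computes y^K for finite rational K. To do this, replace each edge vu by a weight-0 edge to a new min vertex. Give that vertex an edge of weight w_{vu} to u, and an edge of weight K to a vertex carrying only a weight-0 loop.

Our weights will be real numbers t(c) that the algorithm cannot evaluate. To handle them we use a certificate consisting only of signs. The *pattern* of (w,K,y) is the list of signs of all the numbers

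$$y_v,\qquad K-y_v,\qquad y_u+w_{vu}-y_v .$$

The next proof uses a local criterion for least fixed points in the spirit of [19].

**Lemma 3.** Let K be finite.

1. For a fixed marked digraph, the pattern determines whether y=y^K.
2. Each y^K_v is the weight of a simple path, possibly empty, plus either 0 or K. Such paths can be found from the pattern by graph search.

*Proof.* (1) The pattern determines feasibility. For S⊆V, it also determines the pattern of y−ε1_S for all sufficiently small ε>0. So it suffices to show that a feasible y differs from y^K exactly when, for some nonempty S, the vector y−ε1_S is feasible for all small ε.

One direction is clear. For the other, let d=max_v(y_v−y^K_v)>0, and let S be the set where the maximum is attained. For small ε, the vector z=min(K, y^K+d−ε) is feasible, because edges good for y^K remain good. Then y−ε1_S=min(y,z) is feasible too.

(2) Put y=y^K, and call vu *tight* if y_u+w_{vu}=y_v. Let S be the set of vertices from which no tight path, even an empty one, reaches a vertex of value 0 or K. A good edge starting in S either satisfies y_u+w_{vu}<y_v or ends in S. So y−ε1_S is feasible for small ε, which forces S=∅. Now sum along a shortest tight path. ∎

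**Lemma 4.** Let p=(w,K) be a real vector with 0<K<∞. Suppose we can query the sign of λ·p for integer vectors λ with ‖λ‖₁≤2n+1. With these queries and an MPG oracle, we can find in time polynomial in n integer vectors λ_v such that ‖λ_v‖₁≤n and y^K_v=λ_v·p.

*Proof.* We search the sign cell of p with the ellipsoid method. The cell comes from Frank and Tardos [20], and a similar search is used with comparison oracles in [21].

Let P be the polyhedron of all q satisfying, for all integer λ with ‖λ‖₁≤2n+1,

$$\lambda\cdot q\ge1\ \text{ if }\lambda\cdot p>0,\qquad \lambda\cdot q\ge0\ \text{ if }\lambda\cdot p=0 .$$

It contains a large multiple of p, and each inequality has encoding length polynomial in n. If λ·q and λ·p have different signs, then q violates an inequality belonging to λ or −λ.

Given a rational q, perform the following test. If its cap coordinate is not positive, return the corresponding violated inequality. Otherwise solve the game with data q, and use Lemma 3(2) to write its solution as (λ_v·q)_v. The pattern of this solution consists of the signs at q of polynomially many integer forms of norm at most 2n+1. Query their signs at p.

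- If all signs agree, Lemma 3(1) shows that (λ_v·p)_v is the solution for p. We stop.
- Otherwise we have found an inequality of P violated by q. We return it.

By [22, Theorem 6.4.1], a point of a nonempty rational polyhedron given by a strong separation oracle can be found in oracle time polynomial in the dimension and in a bound on the encoding length of each defining inequality. The polyhedron need not be bounded or full-dimensional.

Run that algorithm on P, answering its queries with our test. Until we stop, every answer is a valid separation. The test stops on every point of P, so it stops within polynomial time. ∎

## 6. Proof of Theorem B

We compute the greatest solution g of an arbitrary system over a continuous t-norm. By (2), this yields Z. The tests (1), the factors and the cores then take polynomially many further steps.

### Step 1: Separate the levels

Call 0, 1 and the numbers c⁻, c⁺, for the constants c of the system, the *levels*. Each type of equation satisfies e⊗Ψ(x)≤Ψ(e⊗x). Hence

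$$g\wedge e\le\Psi(g\wedge e)\qquad\text{for every idempotent }e. \tag{8}$$

We compute g∧e for the levels e in increasing order, starting at 0. Let l<r be consecutive levels, and suppose g∧l is known. Then we know the set U={v : g_v≥l}, and we know g_v for v∉U.

Consider vectors x that equal g outside U and have entries in [l,r] on U. One of them is g∧r. Each of them satisfies x≥g∧l, and hence Ψ(x)≥g∧l by (8). So x_v≤Ψ_v(x) holds automatically outside U, and r∧Ψ_v(x)∈[l,r] on U.

If such an x also satisfies x_v≤Ψ_v(x) on U, then x≤g, and so x≤g∧r. By (8), g∧r itself satisfies these inequalities. Therefore g∧r, restricted to U, is the greatest solution in [l,r]^U of

$$x_v=r\wedge\Psi_v(x)\qquad(v\in U). \tag{9}$$

The right-hand sides of (9) simplify as follows.

- A constant c satisfies c≥l and becomes r∧c.
- A meet has both arguments in U. A join has at least one, and an argument outside U can be dropped.
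- For c⊗x_u we have u∈U and c≥l. It becomes l if c=l, and x_u if c≥r.
- For c→x_u with u∉U, we have c∧l≤g_u<l. Hence c≤g_u, and it becomes r.
- For c→x_u with u∈U, it becomes r if c≤l, and x_u if c≥r.

If no constant lies in (l,r), only meets, joins, copies and the constants l, r remain. Iteration from the top stays in {l,r}^U and stabilises within |U| rounds.

### Step 2: Convert a summand into a game

Otherwise [l,r] is a summand, with generator t onto [0,M]. Put y=t(x). By (4), the greatest solution of (9) becomes the least solution of equations with right-hand sides

$$0,\quad M,\quad t(c),\quad \max(y_u,y_{u'}),\quad\min(y_u,y_{u'}),\quad \min(M,y_u+t(c)),\quad\max(0,y_u-t(c)),$$

where l<c<r and possibly u=u'.

This is a game with cap M whose weights are 0 or ±t(c). The constant 0 is a vertex with a weight-0 loop. The constant t(c) is an edge of that weight to such a vertex. The constant M is a vertex with a loop of weight t(c)>0.

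We can tell whether M is finite: by (4), this holds exactly when c→l>l.

- If M is finite, use the cap K=M=t(l).
- If M=∞, let c₀ be the least constant in (l,r). Use W=t(c₀) and K=(2n+1)W, and recover y^∞ by Lemma 2. An infinite entry means x_v=l.

In both cases apply Lemma 4.

### Step 3: Compute without evaluating t

It remains to answer the sign queries, compare entries with nW, and recover truth values. Every number involved has the form

$$s=\sum_{c\in C}t(c)-\sum_{d\in D}t(d),$$

where C and D are lists of O(n²) available truth values with positive finite t-values.

While both lists are nonempty, take c∈C and d∈D.

- If c=d, delete both.
- If c<d, delete d and replace c by d→c.
- If d<c, delete c and replace d by c→d.

By (4), each round preserves s and keeps all t-values positive and finite. Each round removes an entry. At the end at least one list is empty, so the sign of s is visible. If 0≤s≤M, then D ends empty, and t⁻¹(s) is the ⊗-product of r and the remaining entries of C.

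There are linearly many levels, so the total number of steps is polynomial.

For a rational ordinal sum, normalise the summand affinely to [0,1]. Each value in Step 3 is then an affine combination (Łukasiewicz) or a Laurent monomial (product) of the normalised constants, with integer coefficients or exponents of total size O(n²). Only the set U is passed to the computation at the next level. Hence all numbers have polynomial bit length. ∎

Because we solved arbitrary systems, the same bounds hold for fuzzy minimax nets [4]. By the fixed-point descriptions in [2], they also hold for all six kinds of simulation and bisimulation defined in [1].

## 7. Proof of Theorem C

### Part 1

Theorem B gives the reduction to MPG. For the converse, take a game with integer weights bounded in absolute value by W≥1. By Lemma 2, y^∞_u is finite exactly when it is at most nW. Add a new vertex v with a single edge to u, of weight −nW. This reduces MPG to deciding whether y^∞_v=0.

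Let n and W now refer to the new game. By Lemma 1, it suffices to express y^∞_v=0 as g_v=1 in a system with rational constants.

*Łukasiewicz t-norm.* Put K=(2n+1)W. By Lemma 2, y^∞_v=0 exactly when y^K_v=0. Substitute x=1−y/K. The term of an edge of weight w becomes c⊗x_u if w≥0, and c→x_u if w<0, where c=1−|w|/K. Maxima become meets and minima become joins.

*Product t-norm.* For any real weights, y^∞_v=0 holds exactly when one can retain a single edge at each min vertex so that every finite walk from v has weight at most 0. For necessity, retain good edges. For sufficiency, the suprema of the weights of walks from each vertex, including empty walks, form a feasible vector.

The condition on walks is equivalent to requiring that all simple paths from v, and all simple cycles reachable from v, have weight at most 0. It therefore depends only on which sums of at most n edge weights are positive.

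Let ε=1/(2nW²), and replace each weight w by w'=ln(1+εw). We have s−s²≤ln(1+s)≤s for |s|≤1/2. So for at most n edges,

$$\sum w\le0\ \Rightarrow\ \sum w'\le0,\qquad \sum w\ge1\ \Rightarrow\ \sum w'\ge\varepsilon-n\varepsilon^2W^2>0 .$$

The answer is therefore unchanged. The substitution x=exp(−y) now gives a product system, with rational constants (1+εw)⁻¹ for w≥0 and 1+εw for w<0.

*Other rational ordinal sums.* Choose a summand [l,r], and take the system above for its type. Move the constants affinely into [l,r], and meet each right-hand side with r. The constant vector l satisfies x≤Ψ(x). So the greatest solution lies in [l,r]^V and is the image of the original one. Append x'=r→x_v and ask whether x'=1.

### Part 2

Put J=(1/3,2/3] and q_i=(1+2^{−i})/3 for i≥0. For x∈J, let ι(x) be the index i with q_{i+1}<x≤q_i.

Let H(i,j)=1 if min(i,j)=2k for some k≥1 and the k-th Turing machine halts on empty input within max(i,j) steps. Otherwise let H(i,j)=0. Put

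$$m(i,j)=\begin{cases}0&\text{if }\min(i,j)=0,\\ i+j+H(i,j)&\text{otherwise.}\end{cases}$$

Then m is symmetric and nondecreasing in each argument. Define

$$x\otimes y=\begin{cases}\min(x,y)&\text{if }\max(x,y)>2/3,\\ 2^{-m(\iota(x),\iota(y))}/3&\text{if }x,y\in J,\\ 0&\text{otherwise.}\end{cases}$$

This operation is commutative and monotone, with unit 1. It is left-continuous because the intervals in its definition are closed on the right.

For associativity, note that a product of three elements of [0,2/3] is 0 under either bracketing. Elements above 2/3 act as identities on [0,2/3], which is closed under ⊗, and they multiply among themselves by min. So ⊗ is a left-continuous t-norm.

For x>y, the residuum x→y is as follows.

- If x>2/3, it is y.
- If x≤1/3, it is 2/3.
- If x∈J, it is q_j for the least j with 2^{−m(ι(x),j)}/3≤y. If there is no such j, it is 1/3. The latter happens exactly when y=0, or when ι(x)=0 and y<1/3.

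All relevant indices are at most linear in the bit length of the arguments. Both operations are therefore computable in polynomial time.

For k≥1, consider the system

$$z=q_{2k+1}\wedge\big(q_{2k}\to(q_{2k+1}\otimes z)\big),\qquad z'=\tfrac13\to(q_0\otimes z).$$

A number z∈J with ι(z)=j is at most the first right-hand side exactly when j≥2k+1 and m(2k,j)≥m(2k+1,j). For j≥2k+1 we have H(2k+1,j)=0, so the second inequality says that machine k halts within j steps.

Hence the greatest solution has z∈J if machine k halts, and z≤1/3 otherwise. In the first case q₀⊗z=1/3 and z'=1. In the second case q₀⊗z=0 and z'=2/3.

The expanded system has six variables and no joins. Lemma 1 therefore gives two twelve-state automata that are equivalent, in either sense, exactly when machine k halts. ∎
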